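# Optimal Restrictions for Distributed Large-Scale MILPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns Mixed-Integer Linear Programs (MILPs) in which $N$ agents share $S$ linear constraints. Decomposition methods secure feasibility by restricting these constraints. The method of Camisa, Notarnicola and Notarstefano restricts them by up to $S\rho$, where $\rho$ bounds the resource usage of each agent's most frugal decision. We determine the least possible restriction up to a universal constant. If all usages are at most $D$, it has order $\min\{S\rho,\sqrt{S\rho D}\}$. We obtain matching upper and lower bounds for every symmetric bound on the usages, for row-dependent ranges, and for the trade-off between restriction and cost. A distributed algorithm attains these bounds in an explicit number of rounds, with no uniqueness assumption.

## I. Introduction

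We study MILPs in which the agents of a network have private mixed-integer decisions and compete for common resources. Such problems model vehicle charging, microgrid operation and cooperative predictive control. They are NP-hard, so one usually solves a convex approximation with a reduced resource budget and then recovers a mixed-integer point. The reduction is called the *restriction*. It determines both which problems can be handled and how much optimality is lost, so it is important to know how small it can be.

Two lines of work are relevant. The first concerns decomposition of MILPs. In the notation of Section II, the dual method of Vujanic et al. [2] uses a restriction of size $SD$. The primal method of Camisa, Notarnicola and Notarstefano [1] lowers it to $S\rho$. Assuming a unique solution of the convex approximation, they prove asymptotic feasibility, and feasibility after an unspecified finite time under a slightly larger restriction. In [3], [4] the restriction is adapted along the iterations, and in [5] it is removed for $S=1$. Recovery schemes based on the Shapley–Folkman lemma are developed in [6], [7]. To our knowledge, the a-priori restrictions in this literature remain linear in $S$.

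The second line is discrepancy theory. Spencer's theorem [8] and the rounding method of Lovász, Spencer and Vesztergombi [9] extend to the selection of one vector from each of several families [10], [11]. This yields a restriction $O(\sqrt S D)$. Guo, Fang and Lu recently proved the Komlós conjecture [12] (see also [13], [14]), which replaces $\sqrt S D$ by the largest Euclidean norm of a usage vector. Neither bound benefits from a small $\rho$. Bansal and Nagarajan [15] obtain rounding errors that depend on the load of a row, with logarithmic losses.

Our contributions are the following.

1. We show that restriction $30\kappa$ suffices, where $\kappa$ is the largest Euclidean norm of a portion of a usage vector with total mass at most $S\rho$. This can be smaller than the best of the preceding bounds by a factor of order $S^{1/4}$.
2. We prove that this is optimal up to a constant for every symmetric class of usage vectors. The same holds for the trade-off with cost and for the resulting duality gap bound. If only $\rho$ is known, the optimal restriction is exactly $(S-1)\rho$.
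3. For row-dependent data, we characterize all admissible restriction vectors up to a constant.
4. We give a distributed algorithm with an explicit stopping time that needs only feasibility of the restricted convex problem.

The main new step is a rule that discards a few vectors and uses the resources they release to balance the others.

Section II gives the set-up. Section III presents the algorithm, and Section IV its guarantees and their optimality. Section V compares the bounds. Proofs are collected in the Appendix.

## II. Optimization Set-up and Preliminaries

Inequalities, maxima, minima, absolute values and the positive and negative parts $v^\pm$ of vectors are componentwise. We write $\mathbf 1$ for the vector of ones and $e_s$ for the coordinate vectors.

### A. Constraint-Coupled Mixed-Integer Linear Program

Consider

$$
J^{\rm MILP}=\min\Big\{\sum_{i=1}^N c_i^\top x_i:\ \sum_{i=1}^N A_ix_i\le b,\ \ x_i\in X_i\ \ \forall i\Big\}. \tag{1}
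$$

Here $b\in\mathbb R^S$, and $X_i\neq\emptyset$ is the set of mixed-integer points of a compact polyhedron. As in [1], the problem is large-scale, and we take $N\ge S$. We abbreviate the two sums by $c^\top x$ and $Ax$, and put $X=\prod_iX_i$.

Agent $i$ knows $X_i,c_i,A_i,b$ and can solve MILPs over $X_i$. Agents have distinct identifiers and communicate in synchronous rounds over a connected undirected graph. Arithmetic is exact.

Let $L_i=\min_{x_i\in X_i}A_ix_i$. The *usage* of $x_i$ is $u_i(x_i)=A_ix_i-L_i\ge0$, and $U$ is the set of all usage vectors of all agents. A *fallback point* $a_i$ is a minimizer of $\|u_i(\cdot)\|_\infty$ over $X_i$. Define

$$
\rho=\max_i\|u_i(a_i)\|_\infty,\qquad D=\max_{u\in U}\|u\|_\infty,\qquad \gamma=\max_i\max_{x_i,x_i'\in X_i}c_i^\top(x_i-x_i').
$$

We assume $D,\gamma>0$; otherwise any positive upper bounds can be used. The restriction of [1] is

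$$
\sigma^\infty=S\max_i\min\Big\{\|u_i(a_i)\|_\infty\mathbf 1,\ \max_{x_i\in X_i}u_i(x_i)\Big\},
$$

and it satisfies $\|\sigma^\infty\|_\infty=S\rho$.

### B. Linear Programming Approximation and Safe Restrictions

For $\sigma\in\mathbb R^S_+$, the restricted convex problem is

$$
J(\sigma)=\min\{c^\top z:\ Az\le b-\sigma,\ z\in\operatorname{conv}X\}. \tag{2}
$$

We call a pair $(\sigma,\ell)$ *safe* if for every $z\in\operatorname{conv}X$ there is $x\in X$ with

$$
Ax\le Az+\sigma,\qquad c^\top x\le c^\top z+\ell. \tag{3}
$$

Equivalently, for every $b$ that makes (2) feasible, problem (1) is feasible and $J^{\rm MILP}\le J(\sigma)+\ell$. We call $\sigma$ safe if $(\sigma,\ell)$ is safe for some $\ell$. Any method that promises a feasible point whenever (2) is feasible must use a safe restriction.

### C. Vector Balancing Review

We use two known results.

**Proposition II.1** ([12, Theorem 1.1]). *If $v_1,\dots,v_n\in\mathbb R^S$ have Euclidean norm at most one, there is $\chi\in\{-1,1\}^n$ with $\|\sum_j\chi_jv_j\|_\infty\le3\sqrt{2\pi}$.*

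With a larger universal constant, such signs can be found in polynomially many arithmetic operations [14].

The second result is a form of the partial coloring lemma of Spencer, Gluskin and Giannopoulos [8], [16]. Its standard proof is recalled in Appendix F.

**Lemma II.2.** *There is a universal $c_0>0$ with the following property. If finitely many vectors $f_s\in\mathbb R^n$ satisfy $\sum_s\min\{\|f_s\|_2,\|f_s\|_2^4\}\le c_0n$, then some $\chi\in\{-1,0,1\}^n$ with at least $n/4$ nonzero entries has $|f_s^\top\chi|\le1$ for all $s$.*

## III. Distributed Pricing and Balancing for MILPs

The agents first build a breadth-first spanning tree. Its depth $H$ is at most the diameter of the graph. A broadcast, a sum or a maximum over the network then takes $H$ rounds.

### A. Distributed Solution of the Convex Problem

Fix $\sigma\ge0$ and tolerances $\delta,\epsilon>0$. Put

$$
\bar\sigma=\sigma+\delta\mathbf 1,\qquad b'=\min\Big\{b-\bar\sigma,\ \sum_iL_i+ND\mathbf 1\Big\},\qquad M=\frac{N\gamma+\epsilon}{\delta}.
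$$

The root maximizes $q(\mu)=\min_{x\in X}[c^\top x+\mu^\top(Ax-b')]$ over $[0,M]^S$ by the ellipsoid method. For each price $\mu^t$, agent $i$ computes

$$
x_i^t\in\arg\min_{x_i\in X_i}(c_i+A_i^\top\mu^t)^\top x_i. \tag{4}
$$

Summation along the tree gives $c^\top x^t$ and the supergradient $Ax^t-b'$.

We use the following guarantee [17, Theorem 2.4]. For a concave function with oscillation at most $V$ on a cube in $\mathbb R^S$, the method queries an $\epsilon$-maximizer within $1+\lceil2S^2\ln(\sqrt S(1+V/\epsilon))\rceil$ iterations. Accordingly, we stop after

$$
T=1+\big\lceil2S^2\ln\big(\sqrt S\,(1+MSND/\epsilon)\big)\big\rceil
$$

iterations. The root then solves the linear program

$$
\min_{\theta\ge0,\ \sum_t\theta_t=1}\ \sum_t\theta_tc^\top x^t+M\Big\|\Big(\sum_t\theta_tAx^t-b'\Big)^+\Big\|_1 \tag{5}
$$

and broadcasts $\theta$. This way of recovering a primal point is classical; see [18].

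**Proposition III.1.** *If (2) is feasible with restriction $\bar\sigma$, then $z=\sum_t\theta_tx^t$ satisfies $Az\le b-\sigma$ and $c^\top z\le J(\bar\sigma)+\epsilon$.*

### B. Distributed Algorithm Description

Each agent now has finitely many points of $X_i$ with positive weights summing to one. Let $n_i$ be their number, and call the agent *undecided* if $n_i>1$.

We use the usual Shapley–Folkman elimination. If a group of agents has $\sum_i(n_i-1)>S$, some nonzero change of the weights preserves each agent's total weight and the $S$ resource totals. Orient this change so that the cost does not increase, and follow it until a weight vanishes. Repeating leaves at most $S$ undecided agents, with at most $2S$ weighted points among them.

> **Algorithm 1** (agent $i$)
>
> **Initialization.** Build the tree. Fix $\delta,\epsilon$ and a design $(\sigma,\ell)$ from Section III-D.
>
> **Pricing.** For each price received, solve (4) and send the subtree sums of cost and resources to the parent. On receiving $\theta$, give weight $\theta_t$ to $x_i^t$.
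>
> **Compression.** Merge the local weighted points with those received from the children. Run the elimination. Send the weighted points and fallback points of the undecided agents to the parent.
>
> **Rounding** (root only). Select one point for each undecided agent.
>
> **Return.** Send the selections back down the tree and output the point selected for agent $i$.

A point is transmitted as a label, a weight, a usage vector and a cost. The sets $X_i$ are never transmitted. The same elimination reduces $\theta$ to at most $S+1$ nonzero entries, so every message contains $O(S^2)$ numbers. Compression preserves $Az$ and does not increase $c^\top z$.

### C. Discussion on Mixed-Integer Solution Recovery

Moving weight to a fallback point consumes little and may release much. The released resources can absorb the rounding errors of other agents.

To formalize this, call $U$ *$(h,k)$-balanceable* if every finite list $v_1,\dots,v_n\in U-U$ admits $\chi\in\{-1,0,1\}^n$ such that, with $Z=\{j:\chi_j=0\}$,

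$$
|Z|\le k,\qquad \Big|\sum_j\chi_jv_j\Big|\le h+\sum_{j\in Z}|v_j|. \tag{6}
$$

The vectors indexed by $Z$ are said to be *discarded*.

The root applies the dyadic rounding of [9], [10], with discards added. Fix $\nu>2k$ and an integer $m\ge1$ with $2S\,2^{-m}\le\nu-2k$. Round all weights down to multiples of $2^{-m}$, and give each agent's remainder to its fallback point. Then, for $l=m,\dots,1$, do the following.

1. Within each agent, pair the points whose weights are odd multiples of $2^{-l}$. Let $v_j$ and $\Delta_j$ be the differences in usage and cost between the first and second point of pair $j$.
2. Choose $\chi$ satisfying (6). Replace it by $-\chi$ if necessary, so that $\sum_j\chi_j\Delta_j\le0$.
3. If $\chi_j\ne0$, add $\chi_j2^{-l}$ to the first weight and subtract it from the second. If $\chi_j=0$, move weight $2^{-l}$ from each of the two points to the fallback point.

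**Lemma III.2.** *Let $U$ be $(h,k)$-balanceable. Use as fallback points any $a_i\in X_i$ with $u_i(a_i)\le\alpha$ and $c_i^\top a_i\le\min_{X_i}c_i^\top x_i+\gamma'$, where $\alpha\in\mathbb R^S_+$ and $\gamma'\ge0$. Then, for every $\nu>2k$, compression and rounding achieve (3) with $(\sigma,\ell)=(h+\nu\alpha,\nu\gamma')$.*

### D. Design of the Restriction

For a compact set $K\subset\mathbb R^S_+$ and $r>0$, define

$$
\kappa_K(r)=\max\{\|w\|_2:\ 0\le w\le u\text{ for some }u\in K,\ \ \|w\|_1\le Sr\}. \tag{7}
$$

Write $\kappa(r)=\kappa_U(r)$. Then

$$
\kappa(r)\le\min\Big\{Sr,\ \sqrt{SrD},\ \max_{u\in U}\|u\|_2\Big\}. \tag{8}
$$

**Lemma III.3.** *If $\kappa(r)\le\kappa<Sr$ and $\kappa>0$, then $U$ is $(18.8\,\kappa\mathbf 1,\ 4.95\,\kappa/r)$-balanceable.*

The discards are chosen in one pass. Start from the tolerance vector $y=h_0\mathbf 1$, where $h_0=18.8\kappa$, and give row $s$ the price $p_s=(h_0/y_s)^2$. If the current vector has $p^\top|v_j|>4Sr$, discard it, add $|v_j|$ to $y$, and update the prices. At the end, multiply row $s$ by $\sqrt{p_s}$ and sign the remaining vectors by Proposition II.1.

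We propose two designs:

$$
\text{(A)}\qquad\sigma=(S-1)\max_iu_i(a_i),\qquad\ell=S\gamma;
$$

$$
\text{(B)}\qquad\sigma=30\,\kappa(r)\mathbf 1,\qquad\ell=10\,\gamma\,\kappa(r)/r,\qquad\text{for any } r\ge\rho,\ r>0.
$$

For (A), the root repeats the elimination with only the first $S-1$ resource totals preserved and with row $S$ in the role of the cost. Agents that remain undecided take their fallback points.

For (B), the root uses Lemmas III.2 and III.3 with $\nu=10\kappa(r)/r$. If $\kappa(r)\ge Sr$, it rounds as in (A).

Any upper bound can replace $\kappa(r)$ in (B). One choice is $\sqrt{SrD}$. A finer one replaces $U$ in (7) by the vectors $\max_{X_i}u_i$ and fills their largest entries first. This needs only the data used to compute $\sigma^\infty$.

**Remark III.4.** The root can find the signs by enumeration over $O(S)$ vectors. Using [14] instead makes the rounding polynomial-time, and replaces 30 and 10 by larger universal constants.

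## IV. Analysis of Distributed Algorithm

### A. Finite-time Analysis

**Theorem IV.1 (Finite-time feasibility).** *Designs (A) and (B) are safe. For either design, suppose that (2) is feasible with restriction $\bar\sigma=\sigma+\delta\mathbf 1$. Then, within $(2T+3)H$ rounds after initialization, Algorithm 1 returns $x\in X$ with*

$$
Ax\le b,\qquad c^\top x\le J(\bar\sigma)+\ell+\epsilon.
$$

Design (A) satisfies $\sigma\le\frac{S-1}{S}\sigma^\infty$ on every instance. Design (B) changes the order of growth, by (8).

**Theorem IV.2 (A-priori suboptimality bound).** *In the setting of Theorem IV.1, let $A\hat z\le b-\bar\sigma-\zeta\mathbf 1$ for some $\hat z\in\operatorname{conv}X$ and $\zeta\ge0$. Then*

$$
c^\top x-J^{\rm MILP}\le c^\top x-J(0)\le\ell+\epsilon+\frac{N\gamma\|\bar\sigma\|_\infty}{\|\bar\sigma\|_\infty+\zeta}. \tag{9}
$$

*In particular, suppose the unrestricted problem has margin $\zeta_0>0$, meaning that $A\hat z\le b-\zeta_0\mathbf 1$ for some $\hat z\in\operatorname{conv}X$. Let $r=\max\{\rho,\zeta_0/N\}$. If $\zeta_0\ge31\kappa(r)$, then design (B) with $\delta=\kappa(r)$ and $\epsilon=\gamma\kappa(r)/r$ gives a feasible $x$ with*

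$$
c^\top x-J(0)\le42\,N\gamma\,\kappa(r)/\zeta_0. \tag{10}
$$

The asymptotic bound in [1] is $S\gamma+N\gamma S\rho/\zeta$, with $\zeta$ the margin left by $\sigma^\infty$. For $r=\rho>0$, design (B) multiplies both the rounding loss $S\gamma$ and the restriction size $S\rho$ by $O(\kappa(\rho)/(S\rho))$.

### B. Optimality of the Bounds

Call a compact set $K\subset\mathbb R_+^S$ *symmetric* if it contains a nonzero vector, is invariant under coordinate permutations, and contains $w$ whenever $0\le w\le u\in K$. Examples are the nonnegative parts of $\ell_p$ balls and sets of bounded sparse vectors.

Let $\mathcal C(K,\rho,\gamma)$ be the class of problems with $N$ agents, with $U\subseteq K$, and with parameters at most $\rho$ and $\gamma$. On this class, the preceding theorems hold with $\kappa_K$ in place of $\kappa$.

**Theorem IV.3 (Lower bounds).** *Let $N\ge S\ge3$, let $\rho,\gamma>0$, and let $K$ be symmetric.*

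*(i) If $\sigma$ is safe for all of $\mathcal C(K,\rho,\gamma)$, then $\|\sigma\|_1/S\ge\kappa_K(\rho)/144$.*

*(ii) If $(\sigma,\ell)$ is safe for the whole class, then $\|\sigma\|_1/S+r\ell/\gamma\ge\kappa_K(r)/72$ for every $r>0$.*

*(iii) Let $\zeta_0>0$ satisfy $(2\zeta_0/N)\mathbf 1\in K$, and put $r=\max\{\rho,\zeta_0/N\}$. Some problem in the class has margin $\zeta_0$ and*

$$
J^{\rm MILP}-J(0)\ge N\gamma\,\kappa_K(r)/(288\,\zeta_0),
$$

*where $J^{\rm MILP}=+\infty$ if (1) is infeasible.*

Thus the least safe restriction has order $\kappa_K(\rho)$. For no value of $r$ can both entries of design (B) be reduced by more than a constant factor. Bound (10), which is measured from the dual value $J(0)$, is also sharp up to a constant.

**Corollary IV.4.** *Let $N\ge S\ge3$ and $0<\rho\le D$. Among restrictions that are safe for all problems with parameters at most $\rho$ and $D$, the least value of $\|\sigma\|_\infty$ is*

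$$
\Theta\big(\min\{S\rho,\sqrt{S\rho D}\}\big).
$$

*If no bound on $D$ is imposed, it is exactly $(S-1)\rho$.*

### C. Row-dependent Restrictions

Different resources may have very different ranges. For vectors $0<\alpha\le d$, let $\mathcal B(\alpha,d)$ be the class of problems in which every usage is at most $d$ and every agent has a point with usage at most $\alpha$.

Given $\sigma>0$, order the rows so that row $S$ maximizes $\alpha_s/\sigma_s$ and the ratios $\beta_s=d_s/\sigma_s$ are nonincreasing for $s\le S-1$. Call $m\in\{1,2,4,\dots\}$ *heavy* if $m\le S-1$ and $m\beta_m^2\ge1$. Define

$$
k(\sigma)=\sum_{m\text{ heavy}}m\min\{1,\beta_m\}.
$$

**Theorem IV.5 (Safe restriction vectors).** *There is a universal constant $C$ with the following property. If $k(\sigma)\alpha_S\le\sigma_S$, then $C\sigma$ is safe for all of $\mathcal B(\alpha,d)$. Otherwise, $\sigma/180$ fails to be safe for some problem in that class.*

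Safe pairs are characterized in the same way, by treating the cost as one more row whose two bounds both equal $\gamma$. The proof of Theorem IV.5 does not use Proposition II.1.

**Remark IV.6.** The points held by the root after compression, including the fallback points, form a problem of the same class once it is padded with single-point agents. Indeed, deleting points can only raise $L_i$. For $\mathcal B(\alpha,d)$, the fallback points are taken with usage at most $\alpha$. Hence Algorithm 1, with enumeration at the root, realizes every pair that is safe for one of these classes, in the same number of rounds.

## V. Comparison on Model Problems

The comparisons below are analytical. First take $\rho=1$ and $D=S^\omega$ with $0<\omega<1$.

| Method | Order of restriction | Case $\omega=1/2$ |
|---|---|---|
| Dual decomposition [2] | $S^{1+\omega}$ | $S^{3/2}$ |
| Primal decomposition [1] | $S$ | $S$ |
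| Direct vector balancing [11], [12] | $S^{1/2+\omega}$ | $S$ |
| Algorithm 1, and lower bound | $S^{(1+\omega)/2}$ | $S^{3/4}$ |

Second, a finer analysis of the recovery rule in [1] could not remove its linear dependence on $S$. Let agent $i\le S-1$ choose between usages $e_i$ and $e_S$, and let the other agents use nothing. Set $b-\sigma=\sum_{i<S}(e_i+2e_S)/3$. The only feasible allocation gives $(e_i+2e_S)/3$ to agent $i$. The rule in [1] minimizes the local violation, so all these agents select $e_S$. Feasibility then requires $\sigma_S\ge(S-1)/3$, whereas design (B) uses $30\cdot\mathbf 1$.

The constants have not been optimized. With the bound $\sqrt{S\rho D}$, design (B) overtakes (A) only when $S$ exceeds about $900D/\rho$. Unlike the method in [1], Algorithm 1 also uses a spanning tree and reveals some usage and cost values to other nodes.

## VI. Conclusions

We determined, up to universal constants, the least restriction that guarantees feasibility of a constraint-coupled MILP, both for symmetric classes and for row-dependent ranges. We also determined the trade-off with cost and gave a distributed algorithm that attains it in explicit finite time. The best constants remain open, as do classes that are neither symmetric nor described by row ranges.

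## References

[1] A. Camisa, I. Notarnicola, G. Notarstefano, "Distributed primal decomposition for large-scale MILPs," arXiv:2010.14446, 2020.

[2] R. Vujanic, P. Mohajerin Esfahani, P. Goulart, S. Mariéthoz, M. Morari, "A decomposition method for large scale MILPs, with performance guarantees and a power system application," *Automatica* 67, 2016.

[3] A. Falsone, K. Margellos, M. Prandini, "A decentralized approach to multi-agent MILPs: finite-time feasibility and performance guarantees," *Automatica* 103, 2019.

[4] L. Manieri, A. Falsone, M. Prandini, "A novel decentralized approach to large-scale multi-agent MILPs," *IFAC-PapersOnLine* 56(2), 2023.

[5] L. Manieri, A. Falsone, M. Prandini, "DualBi: A dual bisection algorithm for non-convex problems with a scalar complicating constraint," arXiv:2402.03013, 2024.

[6] B. Dubois-Taine, L. Pfeiffer, N. Oudjane, A. Seguret, F. Bach, "Two-stage stochastic algorithm for solving large-scale (non)-convex separable optimization problems under affine constraints," arXiv:2602.06637, 2026.

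[7] A. Maggiar, O. Candogan, "Distributed optimization of M-convex functions subject to linear constraints via continuous relaxation and Shapley-Folkman decomposition," arXiv:2611.27732, 2026.

[8] J. Spencer, "Six standard deviations suffice," *Trans. Amer. Math. Soc.* 289, 1985.

[9] L. Lovász, J. Spencer, K. Vesztergombi, "Discrepancy of set-systems and matrices," *European J. Combin.* 7, 1986.

[10] N. Bansal, D. Dadush, S. Garg, S. Lovett, "The Gram–Schmidt walk: a cure for the Banaszczyk blues," *Theory Comput.* 15, 2019.

[11] G. Ambrus, R. Bozzai, "Colorful vector balancing," *Mathematika* 70, 2024.

[12] S. Guo, E. X. Fang, J. Lu, "Vector balancing via directional total variation," arXiv:2609.11189, 2026.

[13] S. R. Karingula, S. Lovett, "An elementary proof of the Komlós conjecture," arXiv:2609.20979, 2026.

[14] S. Guo, E. X. Fang, J. Lu, "Vector balancing in polynomial time," arXiv:2609.23540, 2026.

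[15] N. Bansal, V. Nagarajan, "Approximation-friendly discrepancy rounding," arXiv:1512.02254, 2015.

[16] A. Giannopoulos, "On some vector balancing problems," *Studia Math.* 122, 1997.

[17] S. Bubeck, "Convex optimization: algorithms and complexity," *Found. Trends Mach. Learn.* 8, 2015.

[18] A. Nemirovski, S. Onn, U. Rothblum, "Accuracy certificates for computational problems with convex structure," *Math. Oper. Res.* 35, 2010.

## Appendix: Proofs

### A. Proof of Proposition III.1

Replacing $b-\bar\sigma$ by $b'$ does not change the feasible set of (2). Feasibility gives $b'\ge\sum_iL_i$, so $\|Ax-b'\|_\infty\le ND$ on $X$.

Let $\hat q(\mu)=\min_t[c^\top x^t+\mu^\top(Ax^t-b')]$. This function agrees with $q$ at each $\mu^t$ and has supergradient $Ax^t-b'$ there. The run of the ellipsoid method is therefore also a run on $\hat q$, whose oscillation on the cube is at most $MSND$. The guarantee of Section III-A and weak duality give

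$$
\max_{[0,M]^S}\hat q\le\max_tq(\mu^t)+\epsilon\le J(\bar\sigma)+\epsilon.
$$

By the minimax theorem, the left side is the value of (5). Thus

$$
c^\top z+M\|(Az-b')^+\|_1\le J(\bar\sigma)+\epsilon.
$$

The cost bound follows. Since $J(\bar\sigma)-c^\top z\le N\gamma$, we also get $\|(Az-b')^+\|_1\le\delta$, and hence $Az\le b-\sigma$. □

### B. Proof of Lemma III.2

Compression increases neither resources nor cost. The initial truncation moves total weight at most $\nu-2k$ to fallback points. Usages are nonnegative, so this adds at most $(\nu-2k)\alpha$ to the resources and $(\nu-2k)\gamma'$ to the cost.

At level $l\ge1$, the weights of an agent are multiples of $2^{-l}$ summing to one. An even number of them are odd multiples, so the pairing exists. After the update, all weights are nonnegative multiples of $2^{1-l}$. After level 1, every agent is therefore decided.

Write $v_j=u_j-u_j'$, so that $|v_j|\le u_j+u_j'$. By (6), level $l$ increases the resources by at most

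$$
2^{-l}\Big(\sum_j\chi_jv_j-\sum_{j\in Z}(u_j+u_j')+2|Z|\alpha\Big)\le2^{-l}(h+2k\alpha).
$$

It increases the cost by at most $2^{-l}\cdot2k\gamma'$. Summing over $l$ and adding the truncation terms proves the claim. □

### C. Proof of Lemma III.3

Let $u\ge0$ be dominated by an element of $U$. Testing (7) with $\min\{u_s,Sr\}e_s$ and using $\kappa<Sr$ gives $u_s\le\kappa$. We claim that, for every $p\in[0,1]^S$,

$$
\sum_sp_su_s^2\le\tfrac54\kappa^2\max\{1,\ p^\top u/(Sr)\}. \tag{11}
$$

By scaling $p$, it suffices to consider the polytope $\{p\in[0,1]^S:p^\top u\le Sr\}$. The left side is linear in $p$, so it is maximized at a vertex, which has at most one fractional coordinate. At that vertex put $w_s=p_su_s$. Then $w$ is admissible in (7), and

$$
\sum_sp_su_s^2=\|w\|_2^2+\sum_sp_s(1-p_s)u_s^2\le\kappa^2+\kappa^2/4.
$$

This proves (11).

Now run the rule of Section III-D. Both $v_j^+$ and $v_j^-$ are dominated by elements of $U$. In particular, $|v_{js}|\le\kappa$.

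*Number of discards.* The positive potential $\sum_sh_0^2/y_s$ starts at $Sh_0$. Since $y_s\ge h_0$, discarding $v_j$ lowers it by

$$
\sum_s\frac{p_s|v_{js}|}{1+|v_{js}|/y_s}\ge\frac{4Sr\,h_0}{h_0+\kappa}.
$$

Hence $|Z|\le(h_0+\kappa)/(4r)=4.95\,\kappa/r$.

*Balancing the rest.* Prices only decrease. At the final prices, every retained vector therefore satisfies $p^\top v_j^++p^\top v_j^-\le4Sr$. Apply (11) to $v_j^+$ and $v_j^-$. The two maxima sum to at most 5, so $\sum_sp_sv_{js}^2\le\frac{25}4\kappa^2$. Proposition II.1 provides signs with

$$
\sqrt{p_s}\,\Big|\sum_{j\notin Z}\chi_jv_{js}\Big|\le\tfrac{15}2\sqrt{2\pi}\,\kappa\le h_0\qquad\text{for all }s.
$$

Since $h_0/\sqrt{p_s}=y_s=h_0+\sum_{j\in Z}|v_{js}|$, this is (6). □

### D. Proofs of Theorems IV.1 and IV.2

Take any $z\in\operatorname{conv}X$, write each $z_i$ as a finite convex combination, and compress.

For (A), the second elimination increases no resource total and leaves at most $S-1$ undecided agents. Switching them to fallback points adds at most $(S-1)\max_iu_i(a_i)$. At most $S$ agents change after compression, so the cost rises by at most $S\gamma$.

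For (B), write $\kappa=\kappa(r)$. If $\kappa\ge Sr$, both entries of (A) are at most those of (B). Otherwise apply Lemmas III.2 and III.3 with $\alpha=\rho\mathbf 1$, $\gamma'=\gamma$ and $\nu=10\kappa/r>2\cdot4.95\,\kappa/r$. Each resource rises by at most $18.8\kappa+10\kappa\rho/r\le30\kappa$, and the cost by at most $10\gamma\kappa/r$.

Both designs are thus safe. Applying this to the point of Proposition III.1 gives the inequalities of Theorem IV.1. Pricing takes at most $2TH$ rounds. The broadcast of $\theta$, the compression and the return take $H$ rounds each.

For Theorem IV.2, let $z^0$ attain $J(0)$ and put $t=\|\bar\sigma\|_\infty/(\|\bar\sigma\|_\infty+\zeta)$. Since $t(\bar\sigma_s+\zeta)\ge\bar\sigma_s$ for all $s$, the point $(1-t)z^0+t\hat z$ is feasible with restriction $\bar\sigma$. Hence $J(\bar\sigma)\le J(0)+tN\gamma$. Together with $J(0)\le J^{\rm MILP}$, this gives (9).

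For (10), take $\zeta=\zeta_0-31\kappa$. Then (9) equals $11\gamma\kappa/r+31N\gamma\kappa/\zeta_0$, and $1/r\le N/\zeta_0$. □

### E. Proofs of Theorem IV.3 and Corollary IV.4

An agent with finitely many options is encoded by binary variables summing to one. Agents with a single zero option pad an instance to size $N$. In every construction below, $L_i=0$.

The next lemma adapts the determinant lower bound of [9].

**Lemma A.1.** *Let $0\ne w\in\mathbb R^n_+$. There are vectors $g_j,g_j'\in\mathbb R^{2n}_+$, $j\le n$, each a permutation of $(w,0)$, and a point $y\in[0,1]^n$ with the following property. Select $o_j\in\{g_j,g_j',0\}$ for each $j$, let $f$ be the number of zero selections, and put $E=\sum_j(o_j-y_jg_j-(1-y_j)g_j')$. Then*

$$
\|E^+\|_1+f\|w\|_1\ge n\|w\|_2/9. \tag{12}
$$

*Proof.* Let the columns $v_j$ of an $n\times n$ matrix $V$ be independent uniformly random signed permutations of $w$. Then $\mathbb E\,v_jv_j^\top=(\|w\|_2^2/n)I$. Expanding the determinant gives

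$$
\mathbb E(\det V)^2=n!\,(\|w\|_2^2/n)^n\ge(\|w\|_2^2/e)^n.
$$

Fix $V$ whose squared determinant is at least the right side, and put $R=n\|w\|_2/9$.

For each $\xi\in\{0,1\}^n$, take the set of $y\in[0,1]^n$ with $\|V(y-\xi)\|_1<R$ and translate it by $-\xi$. The translates lie in distinct orthants and inside $\{t:\|Vt\|_1<R\}$. Their total volume is at most

$$
\frac{(2R)^n}{n!\,|\det V|}\le(2e^{3/2}/9)^n<1.
$$

Hence some $y\in[0,1]^n$ has $\|V(y-\xi)\|_1\ge R$ for all $\xi$.

Set $g_j=(v_j^+,v_j^-)$ and $g_j'=(v_j^-,v_j^+)$. If $f=0$, then $E=(V(\xi-y),-V(\xi-y))$ for some $\xi$, so $\|E^+\|_1\ge R$. In general, replacing a zero selection by $g_j$ raises $\|E^+\|_1$ by at most $\|w\|_1$. □

*Construction.* Fix $r>0$, and put $\kappa=\kappa_K(r)$ and $n=\lfloor(S-1)/2\rfloor\ge S/4$. Let $w$ consist of the $n$ largest entries of a maximizer in (7). Then $\|w\|_2\ge\kappa/2$ and $\|w\|_1\le Sr$.

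Choose a row $s_0$, and place the vectors of Lemma A.1 on $2n$ other rows. Agent $j$ has the options $g_j,g_j'$ at cost zero. It also has a *reserve* option of cost $\gamma$ and usage $\rho'e_{s_0}$, where $\rho'=\min\{\rho,\|w\|_1/S\}$. Since $\rho'\le\|w\|_\infty$, the problem belongs to $\mathcal C(K,\rho,\gamma)$.

Let $z$ give weights $y_j,1-y_j$ to $g_j,g_j'$. Its cost is zero. By (12), any selection with $f$ reserves satisfies

$$
\|E^+\|_1+f\|w\|_1\ge S\kappa/72. \tag{13}
$$

*(i)* Take $r=\rho$ and let $s_0$ minimize $\sigma_s$. Safety gives a selection with $\|E^+\|_1\le\|\sigma\|_1$ and $f\|w\|_1=Sf\rho'\le S\sigma_{s_0}\le\|\sigma\|_1$. Insert these bounds in (13).

*(ii)* Safety gives a selection with $\|E^+\|_1\le\|\sigma\|_1$ and $f\le\ell/\gamma$. Insert these bounds and $\|w\|_1\le Sr$ in (13).

*(iii)* Put $\tau=2\zeta_0/N$. Give each of the other $N-n$ agents two options: usage $\tau\mathbf 1$ at cost zero, and usage zero at cost $\gamma$. Extend $z$ by the first option and set $b=Az$. Then $J(0)=0$, and the margin is at least $(N-n)\tau\ge\zeta_0$.

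Suppose a feasible selection uses $f$ reserves and $f'$ of the new costly options. Then $E\le f'\tau\mathbf 1$ and $f\rho'\le f'\tau$. If $r=\rho$, this gives $f\|w\|_1\le Sf'\tau$. If $r=\zeta_0/N$, we have $f\|w\|_1\le Sf\tau$. In both cases (13) yields $2S\tau(f+f')\ge S\kappa/72$. The cost $\gamma(f+f')$ is therefore at least $N\gamma\kappa/(288\zeta_0)$. □

*Proof of Corollary IV.4.* Let $K=[0,D]^S$. If $S\rho\le D$, then $\kappa_K(\rho)=S\rho$. Otherwise

$$
\sqrt{S\rho D/2}\le D\sqrt{\lfloor S\rho/D\rfloor}\le\kappa_K(\rho)\le\sqrt{S\rho D}.
$$

The first statement follows from Theorems IV.1 and IV.3(i).

For the second, design (A) gives the upper bound. Conversely, fix a safe $\sigma$, a number $0<\eta<1$, and $B>\|\sigma\|_\infty/\eta$. Give agent $i\le S-1$ the options $Be_i$ and $\rho e_S$, with weights $1-\eta$ and $\eta$. Selecting the first option exceeds row $i$ by $\eta B>\sigma_i$. All these agents must therefore select the second, so $\sigma_S\ge(1-\eta)(S-1)\rho$. Let $\eta\to0$. □

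### F. Proofs of Lemma II.2 and Theorem IV.5

*Proof of Lemma II.2.* For a standard normal variable $G$, there is a constant $C_0$ with

$$
-\ln\Pr(|G|\le1/(4x))\le C_0\min\{x,x^4\}\qquad\text{for all }x>0.
$$

Take $c_0=1/(32C_0)$. By Šidák's inequality, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. So $P=\{t:|f_s^\top t|\le1/4\ \forall s\}$ has measure at least $e^{-n/32}$.

By symmetry of $P$, translation by $\xi/4$ with $\xi\in\{-1,1\}^n$ multiplies its measure by at least $e^{-n/32}$. Some point thus lies in at least $2^ne^{-n/16}$ of these translates. A Hamming ball of radius $n/4$ has at most $2^ne^{-n/8}$ points. Hence two of the corresponding sign vectors $\xi,\xi'$ differ in more than $n/4$ places, and $\chi=(\xi-\xi')/2\in4P$ is as required. □

For Theorem IV.5, rescale the rows so that $\sigma=\mathbf 1$, and write $k=k(\sigma)$.

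*Sufficiency.* We find a universal integer $C_1$ such that every finite list of vectors $v_j\in\mathbb R^{S-1}$ with $|v_{js}|\le\beta_s$ satisfies (6) with $h=C_1\mathbf 1$ and at most $2C_1k$ discards. For a power of two $m\le S-1$, let *block $m$* consist of the rows $m\le s<\min\{2m,S\}$.

**Step 1: the case $\beta_1\le1$.** We proceed in stages. Consider a stage with $n$ vectors that are neither signed nor discarded. Sums over $j$ refer to these vectors. With a large universal constant $Q\ge1$, put

$$
t_m=\min\Big\{\frac nm,\frac mn\Big\},\qquad h_m=Qt_m^{1/8},\qquad\eta=\frac Qn\sum_{m\text{ heavy}}t_m^{1/8}m\beta_m.
$$

If $\eta\ge1$, discard all $n\le\eta n$ vectors. Otherwise discard each independently with probability $\eta$. Let $G_s$ be the sum of $|v_{js}|$ over the vectors discarded at this stage. For $s$ in block $m$, define

$$
W_s=\frac{\sum_jv_{js}^2}{(h_m+G_s)^2},\qquad Y_m=\frac n{Qm}\,t_m^{-3/8}.
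$$

We claim that $\mathbb EW_s^2\le36Y_m^2$. If $m$ is not heavy, then $W_s\le n/(mh_m^2)\le Y_m$.

If $m$ is heavy, put $\lambda=\sum_j|v_{js}|$ and $\phi=\eta\lambda/\beta_m$. We may assume $\lambda>0$. We have

$$
\sum_jv_{js}^2\le\beta_m\lambda,\qquad\frac{\beta_m}\eta\le\frac n{Qm}\,t_m^{-1/8}.
$$

On the event $G_s\ge\eta\lambda/2$, the inequality $(h_m+G_s)^2\ge4h_mG_s$ gives $W_s\le\beta_m/(2\eta h_m)\le Y_m$. By the Chernoff bound, this event fails with probability at most $e^{-\phi/8}$. In every case $W_s\le\phi\beta_m^2/(\eta h_m^2)\le\phi Y_m$, because $\beta_m\le1$. Since $\phi^2e^{-\phi/8}\le35$, the claim follows.

By Jensen's inequality,

$$
\sum_{s\in\text{block }m}\mathbb E\min\{W_s^{1/2},W_s^2\}\le36\,m\min\{Y_m^{1/2},Y_m^2\}\le36\,n\,t_m^{1/4}/\sqrt Q.
$$

The last step uses $mY_m^2=nt_m^{1/4}/Q^2$ when $n\le m$, and $mY_m^{1/2}=nt_m^{5/16}/\sqrt Q$ when $n>m$.

Over powers of two, $\sum_mt_m^{1/4}\le2/(1-2^{-1/4})<13$. Choose $Q$ with $468/\sqrt Q\le c_0/3$. By Markov's inequality, some outcome has at most $3\eta n$ discards and $\sum_s\min\{W_s^{1/2},W_s^2\}\le c_0n$.

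Fix that outcome. Replace the discarded vectors by zero, divide row $s$ by $h_m+G_s$, and apply Lemma II.2. Keep the nonzero signs that it gives to undiscarded vectors. At least $n/4$ vectors are now signed or discarded, and the error in row $s$ is at most $h_m+G_s$.

Each stage leaves at most $3n/4$ vectors. For fixed $m$, the sum of $t_m^{1/8}$ over all stages is therefore at most $2/(1-(3/4)^{1/8})<57$. The total error in row $s$ is at most $57Q+\sum_{j\in Z}|v_{js}|$, and $|Z|\le171Qk$. Set $C_1=\lceil171Q\rceil$.

**Step 2: general $\beta$.** A row with $\beta_s>1$ lies in a block $m$ with $\beta_m>1$, which contributes $m$ to $k$. So there are at most $k$ such rows. For each in turn, discard the $C_1$ remaining vectors with largest $|v_{js}|$. If no vectors remain, we are done.

Otherwise divide each such row by $M_s=\max\{1,\max_j|v_{js}|\}$, where $j$ ranges over the remaining vectors. The new bounds $\min\{1,\beta_s\}$ have the same heavy indices and the same $k$, so Step 1 applies. In the original scale, its additive error in row $s$ is $C_1M_s$. This is at most $C_1$ plus the sum of $|v_{js}|$ over the preliminary discards. Thus (6) holds with $h=C_1\mathbf 1$ and at most $2C_1k$ discards in total.

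**Step 3: rounding.** Apply Lemma III.2 to rows $1,\dots,S-1$, with row $S$ as the cost, $\gamma'=\alpha_S$ and $\nu=4C_1k+1/\alpha_S$. Since $\alpha_s\le\alpha_S$ and $k\alpha_S\le1$, every row rises by at most $C=5C_1+1$.

*Necessity.* Suppose that $k\alpha_S>1$ and that $\mathbf 1/180$ is safe for the whole class. For each heavy $m$, put $\beta=\min\{1,\beta_m\}$ and build a group of agents on the rows $m/2<s\le m$. These sets of rows are disjoint, and their ranges are at least $\beta$. Every agent also has a reserve option with usage $\alpha_Se_S$.

If $m\le2$, use one agent with weight $1/2$ on $\beta e_m$ and weight $1/2$ on the reserve. Since $\beta\ge1/\sqrt2$, it must select the reserve. This raises row $S$ by $\alpha_S/2\ge m\beta\alpha_S/180$.

If $m\ge4$, use Lemma A.1 with $n=m/4$. Let $w$ have $\lceil1/(4\beta^2)\rceil\le n$ entries equal to $\beta$ and the others zero. Then $\|w\|_2\ge1/2$ and $\|w\|_1\le5/(4\beta)$. By (12), the number $f$ of reserves satisfies

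$$
\frac{2n}{180}+\frac{5f}{4\beta}\ge\frac n{18},
$$

so $f\ge m\beta/180$. Again row $S$ rises by at least $m\beta\alpha_S/180$.

The groups together use fewer than $S$ agents and define a problem in $\mathcal B(\alpha,d)$. Row $S$ rises by at least $k\alpha_S/180>1/180$, a contradiction. □
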